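\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\Sub}{{\rm Sub}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{The Gelfand--Ponomarev generation theorem in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space over a division ring $F$ and let $\Sub(V)$ be the complete lattice of its subspaces. By a theorem of Gelfand and Ponomarev, $\Sub(V)$ is generated by four subspaces if $F$ is a prime field and $3 \leqs \dim V < \infty$. This is known to fail over every finite field that is not a prime field. In this paper we determine the minimal number of generators of $\Sub(V)$ for every infinite dimensional $V$. We prove that three subspaces never suffice, and that four suffice if and only if $|F| \leqs \dim V$ and no $\omega$-Erd\H{o}s cardinal is less than or equal to $\dim V$. In particular, four subspaces suffice in countably infinite dimension over every finite or countable field. The main step shows that the action of any countable family of linear operators can be recovered from four subspaces by taking sums and intersections.
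\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $V$ be a left vector space over a division ring $F$. The subspaces of $V$ form a complete lattice $\Sub(V)$. A \emph{complete sublattice} of $\Sub(V)$ is a set of subspaces that contains $0$ and $V$ and is closed under arbitrary sums and intersections. A set of subspaces \emph{generates} $\Sub(V)$ if it lies in no proper complete sublattice. We are concerned with the problem of finding the minimal size of a generating set.

In finite dimension only finite sums and intersections are needed, and the problem has been studied since the 1970s. Gelfand and Ponomarev \cite{GP} classified the quadruples of subspaces of a finite dimensional space, and they showed that $\Sub(V)$ is generated by four subspaces if $F$ is a prime field and $3 \leqs \dim V < \infty$. The hypothesis on $F$ is essential. Indeed, it follows from work of Herrmann, Ringel and Wille \cite{HRW} that four subspaces are not enough over any other finite field, and Z\'adori \cite{Z08} proved that the minimal number in that case is five. Upper and lower bounds over arbitrary fields were obtained more recently by Cz\'edli \cite{Cz24}.

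There is a parallel theory for partition lattices. Here four generators suffice in the finite case \cite{Str, Z86}, and Cz\'edli \cite{Cz96} extended this to all infinite sets smaller than the first inaccessible cardinal. For subspace lattices, we know of no result on the infinite dimensional problem, even in countable dimension over a prime field.

The closest earlier work concerns rigidity. Suppose $F$ is a field. An endomorphism that preserves a generating set of $\Sub(V)$ preserves every subspace, so it is a scalar. Infinite dimensional quadruples with only scalar endomorphisms are provided by work of Ringel \cite{Rin} and G\"obel and May \cite{GM}. Systems of subspaces that remain rigid in every generic extension of the universe are studied in \cite{ES, FG, GS}. However, rigidity is weaker than generation. For example, a Gelfand--Ponomarev quadruple remains rigid when the prime field is enlarged, but it only generates subspaces defined over the prime field.

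To state our results we need some notation from set theory. For cardinals $\kappa$ and $\lambda$, we write $\kappa \to (\omega)^{<\omega}_{\lambda}$ if every colouring of the finite subsets of $\kappa$ with $\lambda$ colours has an infinite \emph{homogeneous} set, that is, an infinite set on whose finite subsets the colour depends only on the size. The first \emph{$\omega$-Erd\H{o}s cardinal} $\kappa(\omega)$ is the least $\kappa$ with $\kappa \to (\omega)^{<\omega}_{2}$. If there is no such cardinal, then the condition $\kappa < \kappa(\omega)$ is taken to hold for all $\kappa$.

\begin{theorem}\label{t:main}
Let $V$ be a vector space of infinite dimension $\kappa$ over a division ring $F$.
\begin{itemize}
\item[{\rm (i)}] If $|F| \leqs \kappa < \kappa(\omega)$, then $\Sub(V)$ is generated by four subspaces, but not by three.
\item[{\rm (ii)}] In all other cases, $\Sub(V)$ has no countable generating set.
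\end{itemize}
\end{theorem}

\begin{remk}\label{r:main}
Some comments on Theorem \ref{t:main} are in order.
\begin{itemize}
\item[{\rm (a)}] If $\kappa(\omega)$ exists, then it is strongly inaccessible (see \cite[Section 7]{Kan}). So for dimensions such as $\aleph_0$, $2^{\aleph_0}$ or $\aleph_{\omega}$, the only condition in (i) is $|F| \leqs \kappa$.
\item[{\rm (b)}] Prime fields play no special role. For instance, over the field with four elements five generators are needed in each finite dimension $n \geqs 3$, and four in dimension $\aleph_0$.
\item[{\rm (c)}] A collineation that fixes each member of a generating set fixes every subspace. Hence the four subspaces in (i) have trivial common stabiliser in the full collineation group.
\end{itemize}
\end{remk}

\begin{corol}\label{c:count}
If $V$ has countably infinite dimension over $F$, then $\Sub(V)$ is generated by four subspaces if and only if $F$ is finite or countable.
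\end{corol}

Our next result gives the minimal number of generators in the remaining cases as well.

\begin{theorem}\label{t:all}
Let $V$ be a vector space of infinite dimension $\kappa$ over a division ring $F$, and let $\lambda \geqs 4$ be a finite or infinite cardinal. Then $\Sub(V)$ is generated by at most $\lambda$ subspaces if and only if
\[
|F| \leqs \kappa+\lambda \quad \mbox{and} \quad \kappa \not\to (\omega)^{<\omega}_{\lambda}.
\]
\end{theorem}

The main difficulty is to get down to four generators. It is overcome by the following result, which has no hypothesis on the size of $F$ or on large cardinals.

\begin{theorem}\label{t:four}
Let $U$ be an infinite dimensional vector space over a division ring and let $A_0, A_1, \ldots$ be endomorphisms of $U$. Then there is a space $V \supseteq U$ with $\dim V = \dim U$, and a complete sublattice $\LL$ of $\Sub(V)$ generated by four subspaces, with the following properties:
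\begin{itemize}
\item[{\rm (i)}] $U \in \LL$, and if $Z \in \LL$ is a subspace of $U$ then $A_nZ \in \LL$ for all $n$.
\item[{\rm (ii)}] If every subspace of $U$ is in $\LL$, then $\LL = \Sub(V)$.
\end{itemize}
\end{theorem}

To prove Theorem \ref{t:four} we build a space of vector-valued rational functions, defined by conditions at the points $0$, $1$ and $\infty$. The conditions involve irrational power series, and the operators $A_n$ are stored among their coefficients. The use of such series to obtain rigidity is familiar from the theory of torsion-free abelian groups \cite{Cor}, and the analogy between these groups and representations of tame quivers is developed in \cite{Rin}. Our task is to show that the stored information can be extracted by lattice operations. At one point we borrow a device from Z\'adori \cite{Z86}, which isolates one term of a finite chain by approaching it from both ends.

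The set-theoretic arguments also have predecessors. The cardinal $\kappa(\omega)$ is the threshold in Shelah's theorem on rigid families of labelled trees \cite{Sh}, and in its applications to modules \cite{ES, FG, GS}. Our proofs use the same circle of ideas, which goes back to Silver's work on indiscernibles \cite{Sil}, but they do not depend on the results of these papers.

In Section \ref{s:prel} we collect some elementary lemmas. Section \ref{s:large} shows that the partition condition in Theorem \ref{t:all} is necessary, and in Section \ref{s:oper} we use this condition to construct a suitable family of operators. Theorem \ref{t:four} is proved in Section \ref{s:four}, which is independent of Sections \ref{s:large} and \ref{s:oper}. The proofs of Theorems \ref{t:main} and \ref{t:all} are completed in Section \ref{s:proof}.

We work in ZFC throughout. Cardinals are identified with initial ordinals, a \emph{line} is a subspace of dimension $1$, and $Fv$ is the span of a vector $v$.

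\section{Preliminaries}\label{s:prel}

Let $\LL$ be a complete sublattice of $\Sub(V)$. We call a subspace $M$ of $V$ \emph{full} if every subspace of $M$ is in $\LL$, or equivalently, if every line of $M$ is in $\LL$. The union of a chain of full subspaces is full, so every full subspace is contained in a maximal one.

\begin{lem}\label{l:full}
Let $M$ be a maximal full subspace with $\dim M \geqs 2$. Suppose $u+v+w=0$, where $0 \ne u \in M$ and $Fv, Fw \in \LL$. Then $v,w \in M$.
\end{lem}

\begin{proof}
Suppose $v \notin M$, and note that $F(v+u) = Fw \in \LL$. If $z \in M \setminus Fu$, then $v,u,z$ are linearly independent and
\[
F(v+z) = (Fv+Fz) \cap \big(F(v+u)+F(z-u)\big) \in \LL.
\]
If $0 \ne z \in Fu$, then the same formula applies with $u$ replaced by any element of $M \setminus Fu$. Therefore $M+Fv$ is full, which contradicts the maximality of $M$. Hence $v \in M$, and then $w \in M$ too.
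\end{proof}

Let $Y$ be a vector space with $\dim Y \geqs 2$. In the space $Y \oplus Y$ we set
\begin{equation}\label{e:three}
E_1 = Y \oplus 0, \quad E_2 = 0 \oplus Y, \quad \Delta = \{(y,y) \,:\, y \in Y\},
\end{equation}
and we identify $Y$ with $E_1$. Let $p_1,p_2 : Y \oplus Y \to Y$ be the two coordinate maps and put $p_3 = p_1-p_2$.

\begin{lem}\label{l:proj}
Let $\LL$ be a complete sublattice of $\Sub(Y \oplus Y)$ containing $E_1$, $E_2$ and $\Delta$.
\begin{itemize}
\item[{\rm (i)}] If $X,Z \in \LL$ and $Z \subseteq Y$, then $p_i(X)$ and $p_i^{-1}(Z)$ are in $\LL$ for $i=1,2,3$.
\item[{\rm (ii)}] If $Y$ is full, then $\LL = \Sub(Y \oplus Y)$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $p_1$ and $p_3$ are the projections onto $E_1$ with kernels $E_2$ and $\Delta$. So for $i=1,3$ we have $p_i(X) = (X + \ker p_i) \cap E_1$ and $p_i^{-1}(Z) = Z + \ker p_i$. Moreover,
\[
p_2(X) = p_1\big((X+E_1) \cap \Delta\big), \quad p_2^{-1}(Z) = \big(p_1^{-1}(Z) \cap \Delta\big) + E_1,
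\]
which proves (i). For (ii), let $M$ be a maximal full subspace containing $E_1$ and let $0 \ne y \in Y$. The lines $F(y,y) = p_1^{-1}(Fy) \cap \Delta$ and $F(0,y) = p_2^{-1}(Fy) \cap E_2$ are in $\LL$, so $(0,y) \in M$ by Lemma \ref{l:full}. Thus $M = Y \oplus Y$.
\end{proof}

The next two lemmas give the elementary lower bounds. In both, $V$ has infinite dimension $\kappa$.

\begin{lem}\label{l:three}
$\Sub(V)$ is not generated by three subspaces.
\end{lem}

\begin{proof}
Let $X \ne V$ and $Z \ne 0$ be subspaces. The subspaces that are contained in $X$ or contain $Z$ form a complete sublattice. It is proper, since there are at least two lines outside $X$ and at most one of them contains $Z$.

Suppose $G_1,G_2,G_3$ generate $\Sub(V)$. Two subspaces generate a finite lattice, so the $G_i$ are distinct, proper and nonzero. Taking $(X,Z) = (G_1+G_2,G_3)$ and then $(X,Z) = (G_3, G_1 \cap G_2)$, we deduce that $G_1+G_2=V$ and $G_1 \cap G_2=0$. The same holds for the other two pairs. But then $\{0,G_1,G_2,G_3,V\}$ is a complete sublattice, a contradiction.
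\end{proof}

\begin{lem}\label{l:field}
If $\Sub(V)$ is generated by at most $\lambda$ subspaces, then $|F| \leqs \kappa+\lambda$.
\end{lem}

\begin{proof}
Fix a basis $(e_{\alpha})_{\alpha<\kappa}$ of $V$ and choose a basis of each generator. The coordinates of the chosen vectors generate a division subring $F_0$ of $F$ with $|F_0| \leqs \kappa+\lambda$. Let $V_0$ be the $F_0$-span of the $e_{\alpha}$, and let $(b_i)$ be a basis of $F$ as a right $F_0$-space. Then $V = \bigoplus_i b_iV_0$, and the $F$-span of an $F_0$-subspace $Z$ of $V_0$ is $\bigoplus_i b_iZ$. These spans therefore form a complete sublattice. It contains the generators, so it is the whole of $\Sub(V)$. In particular, for each $c \in F$ the line $F(e_0+ce_1)$ contains a nonzero vector of $V_0$. This forces $c \in F_0$, so $F=F_0$.
\end{proof}

We also need a standard fact about partition relations, and we include the short proof.

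\begin{lem}\label{l:colours}
Let $\lambda \geqs 2$ and set $\mu = \lambda+\aleph_0$. If $\kappa \to (\omega)^{<\omega}_{\lambda}$, then $\kappa \to (\omega)^{<\omega}_{2^{\mu}}$.
\end{lem}

\begin{proof}
Let $f$ assign to each finite subset of $\kappa$ a function $\mu \to \{0,1\}$. We define a colouring $g$ with at most $\lambda$ colours such that every $g$-homogeneous set $H$ of order type $\omega$ is $f$-homogeneous. Values of $g$ that are not specified below are $0$.

First assume $\lambda$ is finite. If $|S|=2^m3^k$, put $g(S) = f(S')(k)$, where $S'$ consists of the $m$ smallest elements of $S$. Every $m$-subset of $H$ is an initial segment of a subset of $H$ of size $2^m3^k$, so $H$ is $f$-homogeneous.

Now assume $\lambda$ is infinite. If $|S|=2m>0$, let $S'$ and $S''$ be the lower and upper halves of $S$. Let $g(S)$ be the least $i<\lambda$ with $f(S')(i) \ne f(S'')(i)$, and put $g(S)=*$ if there is no such $i$. Given $i$ and three successive $m$-subsets of $H$, two of them have the same value of $f$ at $i$. So $g$ takes the value $*$ on the $2m$-subsets of $H$. Any two $m$-subsets of $H$ lie entirely below some third one, and the result follows.
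\end{proof}

\section{Large dimensions}\label{s:large}

\begin{thm}\label{t:large}
Let $\dim V = \kappa$ be infinite and let $\lambda \geqs 2$. If $\Sub(V)$ is generated by at most $\lambda$ subspaces, then $\kappa \not\to (\omega)^{<\omega}_{\lambda}$.
\end{thm}

\begin{proof}
Let $\LL_0 = \{G_i \,:\, i<\lambda\}$ be a generating set. For an ordinal $\alpha>0$, let $\LL_{\alpha}$ consist of the sums and the intersections of subfamilies of $\bigcup_{\beta<\alpha}\LL_{\beta}$. Every subspace lies in some $\LL_{\alpha}$, and we call the least such $\alpha$ its \emph{rank}.

Let $v,w \in V$ with $w \notin Fv$. Choose a subspace $X=X(v,w)$ of least rank subject to $v \in X$ and $w \notin X$, and denote this rank by $r(v,w)$. Suppose $r(v,w)>0$. By minimality, $X$ is not an intersection of subspaces of smaller rank, so it is a sum of such subspaces. Hence we can fix a decomposition
\begin{equation}\label{e:sum}
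v = v_1+\cdots+v_n, \quad v_k \in X_k \subseteq X,
\end{equation}
where each $X_k$ has rank less than $r(v,w)$. Define functions $f_k : V \times V \to V$ for $k \geqs 1$ by setting $f_k(v,w)=v_k$ when this is defined, and $f_k(v,w)=0$ otherwise.

Regard $V$ as a structure with the constant $0$, the operations $+$ and $f_k$, and the unary predicates $G_i$. The language has size $\mu=\lambda+\aleph_0$. Fix a basis $(e_{\alpha})_{\alpha<\kappa}$ and colour $\{\alpha_0<\cdots<\alpha_n\}$ by the set of atomic formulas satisfied by $(e_{\alpha_0}, \ldots, e_{\alpha_n})$. This uses at most $2^{\mu}$ colours.

Seeking a contradiction, assume $\kappa \to (\omega)^{<\omega}_{\lambda}$. By Lemma \ref{l:colours}, there are distinct basis vectors $a_0,a_1,\ldots$ such that $(a_0,\ldots,a_n)$ and $(a_1,\ldots,a_{n+1})$ satisfy the same atomic formulas for each $n$. Let $M$ be the substructure they generate. Then the rule
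\[
j : \theta(a_0,\ldots,a_n) \mapsto \theta(a_1,\ldots,a_{n+1}),
\]
where $\theta$ is a term, gives a well defined additive map $M \to M$ with $j(M \cap G_i) \subseteq G_i$ for all $i$.

Since $j(a_0)=a_1 \notin Fa_0$, we can choose $v \in M$ with $j(v) \notin Fv$ and $r(v,j(v))$ minimal. This rank is positive because $j$ preserves the generators. Consider \eqref{e:sum} with $w=j(v)$. The vectors $v_k = f_k(v,j(v))$ lie in $M$, and $\sum_k j(v_k) = j(v) \notin X$. So $j(v_k) \notin X_k$ for some $k$. But then $j(v_k) \notin Fv_k$ and $r(v_k,j(v_k))<r(v,j(v))$, contrary to the choice of $v$.
\end{proof}

\section{Families of operators}\label{s:oper}

Throughout this section, $\kappa$ is an infinite cardinal, $\lambda \geqs 2$ and $\mu=\lambda+\aleph_0$.

\begin{thm}\label{t:oper}
Suppose $|F| \leqs \kappa+\lambda$ and $\kappa \not\to (\omega)^{<\omega}_{\lambda}$. Let $U$ be an $F$-space of dimension $\kappa$. Then there is a set $\mathcal{A}$ of at most $\mu$ endomorphisms of $U$ such that no proper complete sublattice of $\Sub(U)$ is closed under all the maps $Z \mapsto AZ$ with $A \in \mathcal{A}$.
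\end{thm}

Let $T$ be the set of finite sequences of ordinals less than $\kappa$, so $|T|=\kappa$. Let $\sigma : T \to T$ be the map that deletes the last entry of a sequence and fixes the empty sequence.

\begin{prop}\label{p:tree}
Suppose $\kappa \not\to (\omega)^{<\omega}_{\lambda}$. Then $T$ has a colouring with at most $\mu$ colours with the following property. If a family $\mathcal{D}$ of subsets of $T$ contains the colour classes and is closed under arbitrary intersections and under $S \mapsto \sigma(S)$, then $\mathcal{D}$ contains every singleton.
\end{prop}

\begin{proof}
Let $f$ be a colouring of the finite subsets of $\kappa$ with $\lambda$ colours that has no infinite homogeneous set. For $\gamma<\kappa$ and finite $S,S' \subseteq \kappa$, write $S \equiv_{\gamma} S'$ if $f(B \cup S) = f(B \cup S')$ for every finite $B \subseteq \gamma$.

For $x=(x_0,\ldots,x_{n-1}) \in T$ and $I \subseteq \{0,\ldots,n-1\}$, put $x_I=\{x_i \,:\, i \in I\}$. Let the colour of $x$ consist of the following data:
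\begin{itemize}
\item[(a)] the length $n$ and the set of pairs $(i,j)$ with $x_i<x_j$;
\item[(b)] the function $I \mapsto f(x_I)$;
\item[(c)] the set of triples $(i,I,J)$ with $x_I \equiv_{x_i} x_J$.
\end{itemize}
There are at most $\mu$ colours. Let $\mathcal{D}$ be as in the statement, and let $D(x) \in \mathcal{D}$ be the intersection of all members of $\mathcal{D}$ containing $x$. We need to show that $D(x)=\{x\}$.

If $y \in D(x)$, then $x$ and $y$ have the same colour. So $x_i \mapsto y_i$ is a well defined, strictly increasing partial map $p$ on $\kappa$. We call the maps arising in this way \emph{admissible}. By (b) and (c), if $\gamma$ and the elements of $S$ and $S'$ are in the domain of $p$, then
\begin{equation}\label{e:pres}
f(pS)=f(S), \quad \mbox{and} \quad S \equiv_{\gamma} S' \mbox{ implies } pS \equiv_{p\gamma} pS'.
\end{equation}
Next let $\alpha<\kappa$ and let $x'$ be obtained by appending $\alpha$ to $x$. Then $x \in \sigma(D(x')) \in \mathcal{D}$, so $y=\sigma(y')$ for some $y' \in D(x')$, and $y'$ has the same length as $x'$. Thus every admissible map extends to an admissible map defined at any given $\alpha$.

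It suffices to show that no admissible map moves an ordinal. Suppose otherwise. Let $\alpha_0$ be the least ordinal moved by some admissible map, say by $p$. If $\beta = p\alpha_0$ were less than $\alpha_0$, then an extension of $p$ defined at $\beta$ would send both $\alpha_0$ and $\beta$ to $\beta$. Hence $p\alpha_0>\alpha_0$. By extending $p$ repeatedly, we obtain ordinals $\alpha_0<\alpha_1<\cdots$ such that for each $n$ some admissible map sends $\alpha_i$ to $\alpha_{i+1}$ for all $i \leqs n$.

Such a map can be extended to any finite $B \subseteq \alpha_0$, and it then fixes $B$ pointwise. So the first part of \eqref{e:pres} gives $\alpha_I \equiv_{\alpha_0} \alpha_{I+1}$ for every finite $I \subseteq \omega$, where $I+k = \{i+k \,:\, i \in I\}$. Applying the second part $k$ times, we get $\alpha_{I+k} \equiv_{\alpha_k} \alpha_{I+k+1}$. In particular,
\begin{equation}\label{e:gap}
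f(\alpha_J \cup \alpha_{I+k+1}) = f(\alpha_J \cup \alpha_{I+k}) \quad \mbox{for all } J \subseteq \{0,\ldots,k-1\}.
\end{equation}
Now let $N \subseteq \omega$ be finite, and suppose $k \notin N$ with $k<\max N$. By \eqref{e:gap}, the value $f(\alpha_N)$ is unchanged if we subtract $1$ from every element of $N$ greater than $k$. Finitely many such steps transform $N$ into $\{0,\ldots,|N|-1\}$. Therefore $\{\alpha_0,\alpha_1,\ldots\}$ is homogeneous for $f$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oper}]
Choose a basis $(e_x)_{x \in T}$ of $U$, and write $U_S$ for the span of the $e_x$ with $x \in S$. Colour $T$ as in Proposition \ref{p:tree}. Since $|U| = \kappa+|F| \leqs \kappa\mu$, we can cover $U$ by at most $\mu$ nonempty subsets of size at most $\kappa$. Let $\mathcal{A}$ consist of the following endomorphisms:
\begin{itemize}
\item[(a)] the coordinate projection onto $U_S$, for each colour class $S$;
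\item[(b)] the map $e_x \mapsto e_{\sigma(x)}$;
\item[(c)] for each set in the cover, a map sending the basis onto that set.
\end{itemize}
Let $\LL$ be a complete sublattice closed under the maps $Z \mapsto AZ$. By (a) and (b), the family $\{S \subseteq T \,:\, U_S \in \LL\}$ satisfies the hypotheses of Proposition \ref{p:tree}, so $Fe_x \in \LL$ for all $x$. By (c), every line of $U$ is in $\LL$, whence $\LL=\Sub(U)$.
\end{proof}

\section{Four subspaces}\label{s:four}

In this section we prove Theorem \ref{t:four}. We first construct the four subspaces, and then establish their properties in a series of lemmas.

\subsection{The construction}\label{ss:con}

Let $K$ be the prime field of $F$ and let $t$ be an indeterminate. Set
\[
R = K[t,\,t^{-1},\,(t-1)^{-1}], \quad W = R \otimes_K U.
\]
Then $W$ is an $F$-space with $\dim W=\dim U$, on which $R$ acts by $F$-linear maps. We view its elements as $U$-valued rational functions with poles only at $0$, $1$ and $\infty$. At these three points we use the local parameters
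\[
\tau_0=t, \quad \tau_1=t-1, \quad \tau_{\infty}=t^{-1}.
\]
For $a \in \{0,1,\infty\}$, Laurent expansion at $a$ embeds $W$ in the space $U((\tau_a))$ of formal Laurent series with coefficients in $U$. A series, or a tuple of series, is \emph{regular at $a$} if it involves no negative power of $\tau_a$. Note that $\tau_a^{-1}$ is regular at the two points other than $a$. Partial fractions give
\begin{equation}\label{e:partial}
W = U \oplus \bigoplus_{a \in \{0,1,\infty\}} \tau_a^{-1}U[\tau_a^{-1}],
\end{equation}
so an element of $W$ that is regular at all three points is \emph{constant}, that is, it lies in $U$.

Consider the following power series, whose coefficients are endomorphisms of $U$:
\[
\xi = 1+\sum_{n \geqs 0}\big(\tau^{8^n}+A_n\tau^{2 \cdot 8^n}\big), \quad \eta = \sum_{n \geqs 0}\tau^{4 \cdot 8^n}.
\]
Taking $\tau=\tau_a$, they act $F$-linearly on $U((\tau_a))$ and they commute with the action of $R$. Since $\xi$ has constant term $1$, a series $\xi x$ is regular at $a$ if and only if $x$ is, and in that case $\xi x$ and $x$ have the same constant term.

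\begin{lem}\label{l:indep}
If $x,y,z \in W$ and $x+\xi y+\eta z=0$ in $U((\tau_a))$, then $x=y=z=0$.
\end{lem}

\begin{proof}
Write $\tau=\tau_a$. After multiplying by a nonzero element of $K[\tau]$, we may assume that $x,y,z \in U[\tau]$ have degree at most $d$. Choose $n$ with $8^n>2d$. The positive exponents occurring in $\xi$ and $\eta$ are distinct powers of $2$. So for $0 \leqs i \leqs d$, the coefficient of $\tau^{8^n+i}$ in $x+\xi y+\eta z$ is the coefficient of $\tau^i$ in $y$, and that of $\tau^{4 \cdot 8^n+i}$ is the coefficient of $\tau^i$ in $z$. Hence $y=z=0$, and then $x=0$.
\end{proof}

For $x=(x_0,\ldots,x_5) \in W^6$ we define
\begin{align*}
\pi_1(x) & = \big(x_0+\xi x_1, \;\; x_2+\xi x_3, \;\; x_5+\xi x_4\big), \\
\pi_0(x) & = \big(x_1+\xi(x_2-x_5), \;\; x_3+\xi x_4+\eta x_5\big), \\
\pi_{\infty}(x) & = \big(x_4+\xi(x_3-x_0), \;\; x_2+\xi x_1+\eta x_0\big),
\end{align*}
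where the components of $\pi_a(x)$ are computed in $U((\tau_a))$. These maps are linear over both $F$ and $R$, and if $x$ is regular at $a$ then so is $\pi_a(x)$. Set
\[
Y = \{x \in W^6 \,:\, \pi_a(x) \mbox{ is regular at $a$ for } a=0,1,\infty\}.
\]
This is an $F$-subspace containing $U^6$. Let $V=Y \oplus Y$, so $\dim V=\dim U$. We define $\LL$ to be the complete sublattice generated by the subspaces $E_1$, $E_2$, $\Delta$ in \eqref{e:three}, together with
\[
\Gamma = \{(y,ty) \,:\, y \in Y,\; ty \in Y\}.
\]
As before, we identify $Y$ with $E_1$. Let $\e_i : W \to W^6$ be the inclusion of the $i$-th coordinate and put $U_i=\e_i(U)$. The copy of $U$ in the statement of Theorem \ref{t:four} is $U_5$.

\subsection{Two operations}\label{ss:op}

\begin{lem}\label{l:mult}
If $Z \in \LL$ and $Z \subseteq Y$, then $Y \cap \tau_aZ$ and $Y \cap \tau_a^{-1}Z$ are in $\LL$ for each $a$.
\end{lem}

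\begin{proof}
We have
\[
Y \cap tZ = p_2\big(\Gamma \cap p_1^{-1}(Z)\big), \quad Y \cap t^{-1}Z = p_1\big(\Gamma \cap p_2^{-1}(Z)\big),
\]
so Lemma \ref{l:proj}(i) settles the cases $a=0,\infty$. For $y \in Y$ we have $ty \in Y$ if and only if $(t-1)y \in Y$, and $p_3(y,ty)=-(t-1)y$. So the same formulas with $p_3$ in place of $p_2$ settle the case $a=1$.
\end{proof}

The next lemma is the key tool, and it is where infinite intersections enter the construction.

\begin{lem}\label{l:close}
Fix $a \in \{0,1,\infty\}$ and a set $I$ of components of $\pi_a$. Write $\pi_a=(\pi',\pi'')$, where $\pi'$ consists of the components in $I$ and $\pi''$ of the others. Suppose $Z \in \LL$ is a subspace of $Y$ such that
\begin{itemize}
\item[{\rm (i)}] $\pi''(Z)=0$; and
\item[{\rm (ii)}] every element of $U^I$ is the constant term of $\pi'(z)$ for some $z \in Z$.
\end{itemize}
Then $Y \cap \ker \pi'' \in \LL$. Moreover, $Z_n = \{y \in Y \,:\, \pi''(y) \equiv 0 \bmod \tau_a^n\}$ is in $\LL$ for all $n \geqs 0$.
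\end{lem}

\begin{proof}
We have $Z_0=Y$, and we claim that
\[
Z_{n+1} = Z + (Y \cap \tau_aZ_n).
\]
The right-hand side is contained in $Z_{n+1}$ by (i). Conversely, let $y \in Z_{n+1}$. By (ii), there exists $z \in Z$ such that $\pi'(y-z)$ has constant term zero, and $\pi''(y-z)=\pi''(y)$ is divisible by $\tau_a^{n+1}$. Put $w=\tau_a^{-1}(y-z) \in W^6$. Then $\pi_a(w)$ is regular at $a$. For $b \ne a$, the function $\tau_a^{-1}$ is regular at $b$, so $\pi_b(w)$ is regular at $b$. Hence $w \in Y$, and then $w \in Z_n$. This proves the claim.

By Lemma \ref{l:mult} and induction, each $Z_n$ is in $\LL$. Therefore so is $\bigcap_n Z_n = Y \cap \ker\pi''$.
\end{proof}

The hypotheses of Lemma \ref{l:close} hold trivially when $I$ is empty and $Z=0$. Thus
\begin{equation}\label{e:jets}
Y_{a,n} = \{y \in Y \,:\, \pi_a(y) \equiv 0 \bmod \tau_a^n\} \in \LL
\end{equation}
for all $a$ and $n$.

\subsection{The constants}\label{ss:const}

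For $S \subseteq \{0,\ldots,5\}$, let $Y(S)$ be the set of $x \in Y$ with $x_i=0$ for all $i \notin S$. We abbreviate $Y(\{0,1\})$ to $Y(01)$, and so on.

\begin{lem}\label{l:const}
The subspaces $U_0,\ldots,U_5$ are in $\LL$.
\end{lem}

\begin{proof}
First observe that $Y(i)=U_i$ for $1 \leqs i \leqs 4$. Indeed, for these $i$ and for each $a$, one component of $\pi_a(\e_i(w))$ is equal to $w$ or $\xi w$. So if $\e_i(w) \in Y$, then $w$ is regular at all three points and is therefore constant.

We now apply Lemma \ref{l:close} eight times, as recorded in Table \ref{tab:steps}. Each half of the table is read from top to bottom, and the components of $\pi_a$ are numbered from $1$. In each row, condition (i) of the lemma holds because $\pi''$ only involves coordinates that vanish on $Z$. Condition (ii) holds because $Z$ contains the constants listed in the fourth column. The subspace $Y \cap \ker\pi''$ is determined by Lemma \ref{l:indep}. For example, in the first row the equation $\pi_0(x)=0$ gives $x_1=x_2-x_5=0$ and $x_3=x_4=x_5=0$.

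\begin{table}[h]
\[
\begin{array}{lllll|lllll} \hline
Z & a & I & \mbox{constants} & Y \cap \ker\pi'' & Z & a & I & \mbox{constants} & Y \cap \ker\pi'' \\ \hline
0 & 0 & \emptyset & 0 & Y(0) & 0 & \infty & \emptyset & 0 & Y(5) \\
Y(0) & 1 & \{1\} & U_0 & Y(01) & Y(5) & 1 & \{3\} & U_5 & Y(45) \\
Y(01) & 0 & \{1\} & U_1 & Y(012) & Y(45) & \infty & \{1\} & U_4 & Y(345) \\
Y(012) & 1 & \{1,2\} & U_0+U_2 & Y(0123) & Y(345) & 1 & \{2,3\} & U_3+U_5 & Y(2345) \\ \hline
\end{array}
\]
\caption{The first eight applications of Lemma \ref{l:close}}
\label{tab:steps}
\end{table}

It follows that $\LL$ contains
\[
U_2 = Y(012) \cap Y(2345), \quad U_3 = Y(0123) \cap Y(345).
\]
Next we apply Lemma \ref{l:close} with $(Z,a,I)$ equal to $(U_2,\infty,\{2\})$ and $(U_3,0,\{2\})$. In view of Lemma \ref{l:indep}, this shows that $\LL$ contains
\[
C = \{x \in Y \,:\, x_4=0,\; x_3=x_0\}, \quad C' = \{x \in Y \,:\, x_1=0,\; x_2=x_5\}.
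\]
Hence $U_1=C \cap Y(01)$ and $U_4=C' \cap Y(45)$ are in $\LL$. Finally, an element $\e_0(w)$ of $Y(0)$ lies in $C+U_3$ if and only if $\e_0(w)+\e_3(u) \in C$ for some $u \in U$, and this holds if and only if $w$ is constant. The same argument applies to $Y(5)$ and $C'$, so
\[
U_0 = Y(0) \cap (C+U_3), \quad U_5 = Y(5) \cap (C'+U_2)
\]
are in $\LL$ as well.
\end{proof}

\begin{lem}\label{l:link}
For $0 \leqs i \leqs 4$, the subspace $N_i=\{\e_i(u)-\e_{i+1}(u) \,:\, u \in U\}$ is in $\LL$. Moreover, if $Z$ is a subspace of $U$ and one of $\e_0(Z),\ldots,\e_5(Z)$ is in $\LL$, then they all are.
\end{lem}

\begin{proof}
By inspecting the constant terms of $\pi_1$ and $\pi_0$, we see that
\[
N_i = \left\{\begin{array}{ll} (U_i+U_{i+1}) \cap Y_{1,1} & \mbox{if $i=0,2,4$} \\ (U_i+U_{i+1}) \cap Y_{0,1} & \mbox{if $i=1,3$.} \end{array}\right.
\]
So $N_i \in \LL$ by Lemma \ref{l:const} and \eqref{e:jets}. The second assertion follows from the equalities $\e_{i+1}(Z) = (\e_i(Z)+N_i) \cap U_{i+1}$ and $\e_i(Z) = (\e_{i+1}(Z)+N_i) \cap U_i$.
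\end{proof}

\subsection{Recovering the operators}\label{ss:rec}

The following two lemmas give parts (i) and (ii) of Theorem \ref{t:four}.

\begin{lem}\label{l:image}
If $Z$ is a subspace of $U$ and $\e_5(Z) \in \LL$, then $\e_5(A_nZ) \in \LL$ for all $n$.
\end{lem}

\begin{proof}
Write $\tau=\tau_1=t-1$. Polynomials are regular at $0$ and $1$, and $x_5$ does not occur in $\pi_{\infty}$, so $\e_5(U[\tau]) \subseteq Y$. Hence $\tau^iU_5 \in \LL$ for all $i \geqs 0$, by Lemmas \ref{l:mult} and \ref{l:const}. Therefore $\LL$ contains
\[
P_m = U_5+\tau U_5+\cdots+\tau^{m-1}U_5
\]
for all $m \geqs 1$. It also contains $\e_4(Z)$, by Lemma \ref{l:link}. Put $m=2 \cdot 8^n$ and
\[
X = P_{m+1} \cap \big(\e_4(Z)+Y_{1,m+1}\big) \in \LL.
\]
For $p \in U[\tau]$ and $z \in Z$ we have $\pi_1(\e_5(p)-\e_4(z)) = (0,0,p-\xi z)$. So $X$ consists of the vectors $\e_5(p)$, where $p$ is the truncation of $\xi z$ to degree at most $m$ for some $z \in Z$. The coefficient of $\tau^m$ in $\xi z$ is $A_nz$, whence
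\[
\tau^m\e_5(A_nZ) = (X+P_m) \cap \tau^mU_5 \in \LL.
\]
Applying Lemma \ref{l:mult} $m$ times, we conclude that $\e_5(A_nZ) \in \LL$.
\end{proof}

\begin{lem}\label{l:all}
If $U_5$ is full, then $\LL=\Sub(V)$.
\end{lem}

\begin{proof}
Let $M$ be a maximal full subspace containing $U_5$. By Lemma \ref{l:proj}(ii), it suffices to show that $Y \subseteq M$.

Let $0 \ne u \in U$. By Lemma \ref{l:link}, each line $F\e_i(u)$ is in $\LL$, and so is
\[
F\big(\e_i(u)-\e_{i+1}(u)\big) = N_i \cap \big(F\e_i(u)+F\e_{i+1}(u)\big).
\]
Applying Lemma \ref{l:full} for $i=4,3,\ldots,0$ in turn, we get $\e_i(u) \in M$. Thus $U^6 \subseteq M$.

Next let $y \in Y$ and use \eqref{e:partial} to write $y=c+y^{(0)}+y^{(1)}+y^{(\infty)}$, where $c \in U^6$ and $y^{(a)}$ has entries in $\tau_a^{-1}U[\tau_a^{-1}]$. Then $y^{(a)}$ is regular at each point $b \ne a$, and $y-y^{(a)}$ is regular at $a$. It follows that $y^{(a)} \in Y$. So it is enough to prove that $M$ contains each $y \in Y$ with entries in $U[\tau_a^{-1}]$, and we do this by induction on the degree of $y$ in $\tau_a^{-1}$.

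Since $U^6 \subseteq M$, we may assume that $y$ is nonzero and has no constant term. Then $\tau_ay$ has entries in $U[\tau_a^{-1}]$, so it is regular at each $b \ne a$, and $\pi_a(\tau_ay)=\tau_a\pi_a(y)$ is regular at $a$. Hence $\tau_ay \in Y$, and by induction $0 \ne \tau_ay \in M$.

Put $w=y$ if $a \in \{0,1\}$, and $w=t^{-1}y$ if $a=\infty$. In each case, $y$ and $\tau_ay$ are two of the three vectors $w$, $tw$ and $(t-1)w$. Since
\[
w+(t-1)w-tw=0,
\]
all three lie in $Y$. One of them spans a line in $\LL$, so they all do, by Lemma \ref{l:mult}. Now Lemma \ref{l:full} gives $y \in M$, as required.
\end{proof}

Theorem \ref{t:four} follows from Lemmas \ref{l:const}, \ref{l:image} and \ref{l:all}.

\section{Proof of Theorems \ref{t:main} and \ref{t:all}}\label{s:proof}

We begin with Theorem \ref{t:all}. The two conditions are necessary by Lemma \ref{l:field} and Theorem \ref{t:large}. Conversely, suppose that they hold. Let $U$ be an $F$-space of dimension $\kappa$ and let $\mathcal{A}$ be the set of endomorphisms given by Theorem \ref{t:oper}. It suffices to find a suitable generating set for one space of dimension $\kappa$.

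First assume $\lambda$ is finite. Then $\mathcal{A}$ is countable, so we can apply Theorem \ref{t:four} to obtain a space $V$ of dimension $\kappa$ and a complete sublattice $\LL$ with four generators. By part (i) of that theorem, the members of $\LL$ contained in $U$ form a complete sublattice of $\Sub(U)$ that is closed under the maps $Z \mapsto AZ$ with $A \in \mathcal{A}$. Hence $U$ is full by Theorem \ref{t:oper}, and part (ii) gives $\LL=\Sub(V)$.

Now assume $\lambda$ is infinite, so $|\mathcal{A}| \leqs \lambda$. Take $Y=U$ in \eqref{e:three}. Let $\LL$ be the complete sublattice of $\Sub(U \oplus U)$ generated by $E_1$, $E_2$, $\Delta$ and the graphs $\Gamma_A=\{(u,Au) \,:\, u \in U\}$ with $A \in \mathcal{A}$. If $Z \in \LL$ is a subspace of $U$, then
\[
AZ = p_2\big(\Gamma_A \cap p_1^{-1}(Z)\big) \in \LL
\]
by Lemma \ref{l:proj}(i). So $U$ is full by Theorem \ref{t:oper}, and $\LL=\Sub(U \oplus U)$ by Lemma \ref{l:proj}(ii). This proves Theorem \ref{t:all}.

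Finally, let $2 \leqs \lambda \leqs \aleph_0$. By Lemma \ref{l:colours}, the relation $\kappa \to (\omega)^{<\omega}_{\lambda}$ is equivalent to $\kappa \to (\omega)^{<\omega}_{2}$, so it fails if and only if $\kappa<\kappa(\omega)$. Part (i) of Theorem \ref{t:main} now follows from Lemma \ref{l:three} and the case $\lambda=4$ of Theorem \ref{t:all}, and part (ii) follows from the case $\lambda=\aleph_0$. In view of Remark \ref{r:main}(a), Corollary \ref{c:count} is the case $\kappa=\aleph_0$ of Theorem \ref{t:main}.

\end{document}
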